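\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{theorem}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Definition}{Definition}

{ \theorembodyfont{\rmfamily}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
}

\newenvironment{proof}
  {\begin{trivlist}
  \item[\textit{\quad\quad\textsc{ Proof.}}]}
  {$\square$\end{trivlist}}

\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ob}{\operatorname{ob}}

\title{Computing the Galois Group of a Lie-Vessiot System\\ with Special Function Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that computes the Galois group of any algebraic Lie-Vessiot system whose coefficients lie in a strongly normal extension of $\overline{\mathbb Q}(t)$, or are built from such an extension by integrals, exponentials, algebraic functions and abelian functions. This includes all linear differential equations with holonomic coefficients. We can then compute the first integrals of these systems and decide solvability by quadratures. The main point is a degree bound for exponential solutions over the function field of a flag variety, where no Fuchs relation is available. We obtain it from the irregular singularities and the monodromy of the equation that defines the coefficients.
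\end{abstract}

\section{Introduction and Main Results}

Lie and Vessiot regarded the equations with a superposition law as a natural domain for a nonlinear Galois theory. In the algebraic setting these are the \emph{Lie-Vessiot systems}: an algebraic group $G$ acts on the phase space, and the general solution is $\sigma(t)\cdot y_0$, where $\sigma$ solves an \emph{automorphic system} $\sigma'=a\sigma$ in $G$. Bl\'azquez-Sanz and Morales-Ruiz \cite{BM} showed that a rational superposition law leads to such a system, that its solutions generate a strongly normal extension in the sense of Kolchin \cite{Kolchin}, and that the Galois group embeds in $G$. This subgroup governs the first integrals, the reducibility and the integrability of the system. Our purpose is to find it.

For linear equations with coefficients in $\overline{\mathbb Q}(t)$ the problem is solved. After the work of Kovacic \cite{Kovacic} in order two, and of Compoint and Singer \cite{CS} in the completely reducible case, Hrushovski \cite{Hrushovski} gave a general algorithm; see also \cite{Feng,AMP}, and \cite{vdH} for a numerical approach. Much less is known for transcendental coefficients. Singer \cite{Singer}, extending the methods of Risch \cite{Risch}, computed rational, exponential and Liouvillian solutions over elementary extensions of the rational functions, and over algebraic extensions of purely transcendental Liouvillian ones. Bronstein \cite{Bronstein} refined his bounds for denominators. These algorithms concern coefficient fields built with solvable groups.

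However, integration by superposition laws proceeds by stages, and the solutions of one system become the coefficients of the next. This is how Umemura's classical functions \cite{Umemura} and the $D^n$-finite functions \cite{JPS} arise. If the first stage has a non-solvable group, as for the Airy, Bessel or hypergeometric functions, we know of no earlier algorithm for the second. This is so even for the reducibility of a second order linear equation over $\overline{\mathbb Q}(t,\mathrm{Ai}'/\mathrm{Ai})$. Here we solve the problem for an arbitrary first stage.

Let $C=\overline{\mathbb Q}$. We call a differential field $K$ with constants $C$ \emph{admissible} if there is a tower
$$K_0\subset K_1\subset\dots\subset K_m=K$$
with the following properties. The field $K_0$ is the function field of a curve over $C$. The extension $K_1/K_0$ is strongly normal, \emph{with any Galois group}. Each later extension is finite, or strongly normal with a Galois group whose identity component is solvable. Any finite set of holonomic functions defined over $C$ lies in an admissible field, and so does everything built from them by integrals, exponentials, algebraic functions and abelian functions.

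\medskip

{\bf Theorem \ref{TLinear}.}
\emph{There is an algorithm that computes the rational and the exponential solutions of any linear differential system over an admissible field.}

\medskip

{\bf Theorem \ref{TGalois}.}
\emph{There is an algorithm that, given an admissible field $K$, an algebraic group $G$ over $C$ and an automorphic system in $G$ with coefficients in $K$, computes its Galois group and the algebraic relations over $K$ satisfied by a solution.}

\medskip

The group $G$ need not be linear. The following consequences solve, for these systems, Poincar\'e's problem of finding the rational first integrals, and extend the Risch algorithm to admissible fields.

\medskip

{\bf Theorem \ref{TApplications}.}
\emph{Over an admissible field $K$ one can compute the rational first integrals of any algebraic Lie-Vessiot system, decide whether a linear system is solvable by quadratures, and decide whether an element of $K$ has an elementary integral.}

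\medskip

Let us explain the difficulty. A semisimple Galois group contributes to the coefficient field the function field of a flag variety $X$. An exponential solution over this field is a line subbundle of a trivial bundle on $X$, and we must bound its degree. For an ordinary connection on a curve, the Fuchs relation gives the degree in terms of local exponents. Here there is no such relation, because \emph{every} line bundle on $X$ can be differentiated along the equation without introducing poles.

We treat each simple factor of the group by one of three methods. At an irregular singular point, we read the degree from two formal solutions. For unbounded monodromy, we bound it by comparing the growth of solutions along two closed leaves. For bounded monodromy all leaves are dense; the solutions without singularities then form a holomorphic vector bundle on $X$, and we certify its rank. Numerical computation is used only to verify strict inequalities, so the algorithm is exact.

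This is the content of Section \ref{SFlag}. The treatment of integrals and exponentials in Section \ref{SSolvable} follows Singer \cite{Singer}, the use of Masser's theorem follows \cite{CS}, and Section \ref{SGalois} rests on Hrushovski's bound. We do not reach all classical functions: further non-solvable stages in the coefficient field remain open (Remark \ref{RLimits}). We give no complexity estimates.

\section{Lines of a Linear System}

{\bf Notation.} We fix $C\subset\mathbb C$. Apart from some auxiliary fields of series and of meromorphic functions, a differential field is finitely generated over $C$, is given by generators and relations, and has a derivation $\delta$ with field of constants $C$. We freely use the standard operations of effective algebraic geometry. An object is \emph{found by search} if we enumerate candidates until one passes a decidable test.

We recall some facts from \cite[Ch.~VI]{Kolchin}. Let $G$ be a connected algebraic group and $a\in\fg\otimes K$. The automorphic system $\delta\sigma=a\sigma$ has a solution $\sigma$ such that $K(\sigma)$ has no new constants. The map $\tau\mapsto\sigma^{-1}\tau(\sigma)$ identifies the Galois group of $K(\sigma)/K$ with a closed subgroup of $G$, and the Zariski closure of $\sigma$ over $K$ is a torsor under this subgroup. We say that the system is \emph{full} if the subgroup is $G$. Fullness is not affected by finite extensions of $K$.

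If $G$ acts on a variety $Y$, the corresponding Lie-Vessiot system extends $\delta$ to $K(Y)$. If the system is full and $Y$ is homogeneous, every solution $\sigma\cdot y_0$ is a generic point of $Y_K$. Then $Y_K$ has no proper nonempty $\delta$-invariant subvariety.

\begin{Definition}
A \emph{line} of the system $\delta y=Ay$ is a subspace $Ky\subset K^n$, $y\neq0$, such that $\delta y=(A-u)y$ for some $u\in K$. Its \emph{type} is the class of $u$ modulo the logarithmic derivatives $\delta f/f$, $f\in K^*$.
\end{Definition}

Thus $e^{\int u}y$ is an exponential solution. Lines of different types are independent, so there are at most $n$ types. The lines of type $u$ are parametrized by the projective space of the $C$-space of solutions of $\delta y=(A-u)y$ in $K^n$.

By means of a cyclic vector we may assume that $A$ is the companion matrix of a monic operator $\cL=\sum a_j\delta^j$. Put $P_0(r)=1$ and $P_{j+1}(r)=\delta P_j(r)+rP_j(r)$. The lines are then spanned by the vectors $(P_0(r),\dots,P_{n-1}(r))$, where $r$ is a \emph{Riccati solution}, that is, $\sum a_jP_j(r)=0$. The type of such a line is $r$.

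\begin{Definition}
A \emph{simple model} of $K$ is a smooth variety over $C$ with function field $K$, on which $\delta$ is regular and has no invariant prime divisor. The field $K$ is \emph{effective} if we know a simple model and have algorithms for the following problems on linear systems over $K$:
\begin{itemize}
\item[(R)] compute a $C$-basis of the solutions in $K^n$;
\item[(E)] compute a finite subset of $K$ that represents the types of all lines.
\end{itemize}
\end{Definition}

The field $C$ is effective. Multiplying $\delta$ by a nonzero element of $K$ preserves effectivity. Suppose that $U$ is a simple model of $F$, shrunk so that a given full system is regular on it, and that $Y$ is homogeneous. Then $U\times Y$ is a simple model of $F(Y)$, because an invariant divisor can be neither horizontal nor vertical.

\begin{lemma}\label{LStable}
Let $F\subset K$ and let $V\subset K^n$ be a finite dimensional $F$-subspace. The largest $F$-subspace $V^\flat\subset V$ stable under $\delta-A$ is computable, and its formation commutes with extension of the differential field $F$. It defines a linear system over $F$ and contains every $y\in V$ with $(\delta-A)y\in Fy$.
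\end{lemma}

\begin{proof}
The map $V\to K^n/V$ induced by $\delta-A$ is $F$-linear. Replace $V$ by its kernel, and repeat until the dimension stops decreasing.
\end{proof}

\begin{lemma}\label{LPolar}
Let $\cO$ be a discrete valuation ring with $\delta\cO\subset\cO$, with uniformizer $x$ and residue field finitely generated over $C$. From finitely many terms of the coefficients of $\cL$ we can compute a finite set of classes modulo $\cO$ that contains all Riccati solutions. If $\delta x$ is a unit and all $a_j\in\cO$, we may take the classes $e\,\delta x/x$ with $e=0,\dots,n-1$.
\end{lemma}

\begin{proof}
Suppose that $r$ has a pole of order at most $m$, with $m\geq1$. If $m\geq2$, or if $\delta x\in x\cO$, write $r=cx^{-m}+\cdots$; then $P_j(r)=c^jx^{-jm}+\cdots$. Otherwise write $r=e\,\delta x/x+\cdots$; then
$$P_j(r)=e(e-1)\cdots(e-j+1)(\delta x/x)^j+\cdots.$$
Since $a_n=1$, the order of the pole of $r$ is bounded in terms of the poles of the $a_j$. The terms of lowest possible order in $\sum a_jP_j(r)=0$ give a nonzero polynomial equation for the residue class of $c$, or of $e$. For each root we subtract the corresponding term from $r$, change $\cL$ accordingly, and continue with $m-1$. The last assertion follows from the displayed formula.
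\end{proof}

\begin{lemma}\label{LProjective}
Let $K=F(X)$, where $X$ is smooth and projective over an effective field $F$. Assume that $\delta$ is regular on $X$ and has no invariant prime divisor.
\begin{itemize}
\item[(a)] Problem (R) is solvable over $K$.
\item[(b)] A line meets $\cO_X^n$ in an invertible sheaf $L$. The connection induced on $L$ by $\delta-A$ has poles only along the poles of $A$, and its polar parts belong to a computable finite set.
\end{itemize}
\end{lemma}

Here a connection is an additive operator satisfying the Leibniz rule for $\delta$. Its polar part along a prime divisor $E$ is the class modulo $\cO_E$ of the function $u$ given by $\delta y=(A-u)y$, for a local generator $y$. We take $A$ in companion form.

\begin{proof}
(a) If $\cL w=0$, then $\delta w/w$ is a Riccati solution with polar part $(\operatorname{ord}_Ew)\,\delta x/x$ along $E$. By Lemma \ref{LPolar}, the poles of $w$ are bounded by a computable divisor. So the solutions lie in a computable finite dimensional $F$-space $V$, and we solve (R) for $V^\flat$ over $F$.

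(b) A saturated subsheaf of rank one of $\cO_X^n$ is invertible. A generator $y$ at $E$ has a unit component, so $u$ is regular wherever $A$ is. In general $y=f\cdot(P_0(r),\dots,P_{n-1}(r))$ with $u=r-\delta f/f$. If $m\geq1$ bounds the pole of $r$, then $0\leq\operatorname{ord}_Ef\leq(n-1)m$. Now apply Lemma \ref{LPolar}.
\end{proof}

\begin{proposition}\label{PFinite}
If $K'/K$ is finite, then $K$ is effective if and only if $K'$ is.
\end{proposition}

\begin{proof}
Simple models correspond to each other after shrinking them so that the covering is finite and \'etale.

Let $K$ be effective and $d=[K':K]$. Problem (R) over $K'$ is solved by restriction of scalars. A line over $K'$ is a $K$-subspace of dimension $d$, stable under $\delta-A$ and under multiplication by $K'$. It gives a line of the $d$-th exterior power of the restricted system. The lines of that power are parametrized by computable projective spaces over $C$, in which decomposability and stability under $K'$ are algebraic conditions. So the lines over $K'$ are parametrized by a computable variety over $C$.

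The lines of a given type are the lines contained in a certain subspace, which is a closed condition. As there are finitely many types, the type is constant on each irreducible component. One point on each component solves (E).

Conversely, being defined over $K$ is a linear condition on the solutions over $K'$, and an algebraic condition on the lines. We conclude in the same way.
\end{proof}

\section{Logarithmic Derivatives}

We need two arithmetic results about abelian varieties over $C$. The lattice of linear relations among finitely many given points is computable \cite{Masser}. The endomorphism ring is computable \cite{Lombardo}, and hence so is the group of homomorphisms between two abelian varieties.

\begin{lemma}\label{LArithmetic}
For a smooth variety $U$ with function field $K$ and an abelian variety $J$, we can compute generators of subgroups of finite index in $\cO(U)^*/C^*$ and in $J(K)/J(C)$.
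\end{lemma}

\begin{proof}
Take a smooth projective compactification $\overline U$ and a smooth complete intersection curve in it. By the Lefschetz theorem, a combination of boundary divisors is torsion in $\Pic\overline U$ if and only if it is numerically trivial and its restriction to the curve is torsion. The first condition is computed from intersection numbers, by the Hodge index theorem, and the second by \cite{Masser}. The corresponding units are found by search.

Next, $J(K)/J(C)=\operatorname{Hom}(\operatorname{Alb}\overline U,J)$. We find the Albanese map up to isogeny by searching for a morphism to an abelian variety that induces a bijection on regular $1$-forms. Then \cite{Lombardo} applies.
\end{proof}

\begin{proposition}\label{PLog}
Suppose that we know a simple model $U$ of $K$.
\begin{itemize}
\item[(a)] Given $u_1,\dots,u_k\in K$, we can compute the space of $(n_i)\in\mathbb Q^k$ such that a nonzero integer multiple of $\sum n_iu_i$ is a logarithmic derivative.
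\item[(b)] We can decide whether an automorphic system in an abelian variety $J$ is full.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Shrink $U$ so that the $u_i$ are regular. Since no divisor is invariant, $\delta f/f$ has a pole along every zero or pole of $f$. So only units $f$ can occur, and Lemma \ref{LArithmetic} reduces the question to linear algebra over $\mathbb Q$.

(b) By Poincar\'e reducibility, the system $a$ is not full if and only if some nonzero endomorphism $\varphi$ kills its Galois group. This means that $d\varphi(a)$ is the logarithmic derivative of a point of $J(K)$. Again this is linear algebra over $\mathbb Q$.
\end{proof}

\section{Solvable Extensions}\label{SSolvable}

\begin{proposition}\label{PSolvable}
Let $F$ be effective, and let $K=F(G)$ be defined by a full automorphic system in $G=\mathbb G_a$, $\mathbb G_m$, or an abelian variety. Then $K$ is effective.
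\end{proposition}

In particular $C(t)$ is effective, and by Proposition \ref{PFinite} so is the function field of any curve with a nonzero derivation. We already have a simple model of $K$, so we must solve (R) and (E).

\subsubsection*{Integrals and Exponentials}

Here $K=F(x)$. Either $\delta x=b$, where $b\notin\delta F$, or $\delta x=bx$, where no nonzero integer multiple of $b$ is a logarithmic derivative in $F$. The derivation is regular on $\mathbb P^1_F$. Its invariant points are $\infty$ in the first case, and $0,\infty$ in the second.

For an operator $\cL$, multiply by a power of $x$ so that the coefficients are regular at $\infty$ and do not all vanish there. Evaluation gives a nonzero operator $\cL_\infty$ over $F$. If a Riccati solution of $\cL$ is regular at $\infty$, its value there is a Riccati solution of $\cL_\infty$.

\medskip

\emph{Problem (E).} Let $Z$ consist of the invariant points and the poles of $\cL$. By Lemma \ref{LPolar} and partial fractions, every Riccati solution has the form
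$$r_0+w+\delta p/p,$$
where $r_0$ belongs to a computable finite set, $w\in F$, and $p$ is a monic polynomial without zeros in $Z$. Replace $\delta$ by $\delta+r_0$ in $\cL$. The value of $w+\delta p/p$ at $\infty$ is $w$ in the first case and $w+(\deg p)b$ in the second. It is a Riccati solution of $\cL_\infty$, and it is congruent to $w$ modulo logarithmic derivatives of $K$. Hence (E) over $F$ gives finitely many possible types.

\medskip

\emph{Problem (R).} As in Lemma \ref{LProjective}(a), it suffices to bound the order of a solution at the invariant points.

Let $\delta x=bx$. If a solution begins with $cx^m$ at $\infty$, then $mb+\delta c/c$ is a Riccati solution of $\cL_\infty$. Each of the finitely many types allows at most one $m$, and Proposition \ref{PLog} finds it. The point $0$ is treated in the same way.

Let $\delta x=b$ and put $z=1/x$, so that $\delta z/z=-bz$. Consider a formal solution $z^m(c_0+c_1z+\cdots)$ with $m\in C$. Its coefficients satisfy
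\begin{equation}\label{ERec}
\cL_\infty c_j=\sum_{i<j}T_{ij}(m)\,c_i,\qquad j\geq0,
\end{equation}
where the $T_{ij}(m)$ are differential operators over $F$ that are polynomial in $m$.

We compute by induction finite dimensional $C$-spaces in $F$, independent of $m$, that contain the $c_j$. Indeed, the right hand side of \eqref{ERec} lies in a known finite dimensional space. We compose $\cL_\infty$ with a monic operator annihilating that space, and apply (R) over $F$. The first $N$ equations then become a linear system with coefficients in $C[m]$. Let $S_N$ be the set of $m$ for which it has a solution with $c_0\neq0$. This set is computable, and it is finite or cofinite. We only need to show that some $S_N$ is finite.

Suppose not, and let $F'$ be obtained from $F$ by extending the constants to $\mathbb C$. For each transcendental $m\in\mathbb C$, all these linear systems have solutions with $c_0\neq0$. Their solution spaces are finite dimensional, so the inverse limit contains such a solution too. Hence $\cL$ has a line of type $m\,\delta z/z$ over $F'((z))$. Now suppose that $\mu\,\delta z/z=\delta f/f$, with $\mu\in\mathbb C$ and $f=cz^k(1+f_1z+\cdots)$. The coefficient of $z$ gives $(k-\mu)b=\delta f_1$. Since $b\notin\delta F'$, we get $\mu=k\in\mathbb Z$. So there are infinitely many different types, which is impossible.

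\subsubsection*{Abelian Functions}

Let $G=J$ be an abelian variety and $X=J_F$. Lemma \ref{LProjective} solves (R), and for (E) it allows us to fix the polar parts $\pi$ of the connection on the invertible sheaf $L$.

The obstruction to a regular connection on a line bundle $L$ is a class $\ob(L)\in H^1(X,\cO)$, which is additive in $L$. Write $L=L'\otimes P$, where $L'$ is defined over $C$ and $P\in J^\vee(F)$. Let $\varphi\colon J\to J^\vee$ be the homomorphism attached to $L'$. Up to signs, $\ob(L)$ is the sum of $d\varphi(a)$ and the logarithmic derivative of $P$. If it vanishes, fullness forces $\varphi=0$, and then $P$ is constant. So $\ob$ is injective on
$$\Lambda=\Pic(X)/J^\vee(C)=\mathrm{NS}(J)\oplus J^\vee(F)/J^\vee(C).$$

Comparison with local regular connections shows when $L$ has a connection with polar parts $\pi$. This happens exactly when $\pi$ comes from a section of $\cO(Z)/\cO$ whose coboundary is, up to a fixed sign, $\ob(L)$. Here $Z$ is an effective divisor that bounds the poles. By Lemma \ref{LArithmetic} we can solve this condition in $\Lambda\otimes\mathbb Q$, and then test by a division whether the solution lies in $\Lambda$. If it does not, we discard $\pi$. If it does, we choose a bundle $L_0$ in that class, with a connection whose polar parts are $\pi$.

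Now $L=L_0\otimes P$ for some $P\in J^\vee(C)$, and $P$ has a regular connection, unique up to adding an element of $F$. The inclusion of $L$ spans a line of the system over $F$
$$W_P=\operatorname{Hom}(L_0\otimes P,\cO_X^n)^\flat.$$
Since (E) is solvable over $F$, it remains to compute the set $\Sigma$ of those $P$ with $W_P\neq0$. The computation of Lemma \ref{LStable} at the generic point of a subvariety of $J^\vee$ remains valid on an explicit open subset. By Noetherian induction, $\Sigma$ is constructible and computable.

Finally, $\Sigma$ is finite. For $P\in\Sigma$, take an irreducible subsystem $W\subset W_P$. It remains irreducible over $K$, because an abelian variety and a linear group have no common nontrivial quotient. So $W\otimes L_0\otimes P$ gives one of the finitely many composition factors of our system over $K$. Suppose that $P$ and $P'$ give the same factor, of rank $k$. Taking determinants, we find a horizontal rational section of $(P\otimes P'^{-1})^k$ for a regular connection. Its divisor is invariant, hence zero. So $P-P'$ is a $k$-torsion point. This ends the proof of Proposition \ref{PSolvable}.

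\section{The Galois Group over an Effective Field}\label{SGalois}

We use the following result of Hrushovski \cite{Hrushovski}, made explicit in \cite{Feng,AMP}. \emph{There is a computable function $d(n)$ such that every closed subgroup $H'\subset GL_n$ lies in a closed subgroup $H^*$, defined by polynomials of degree at most $d(n)$, all of whose unipotent elements belong to $H'$.}

\begin{lemma}\label{LFull}
Over an effective field $K$ we can decide whether an automorphic system in a connected group $H$ is full.
\end{lemma}

\begin{proof}
Let $\sigma$ be a solution and $H'\subset H$ its Galois group. Suppose first that $H\subset GL_n$. Let $W$ be the exterior algebra of the space of polynomials of degree at most $d(n)$, with $H$ acting by right translations. Let $W_\chi$ be the spaces of semi-invariants of $H$ in $W$. The lines of the system induced on $W\otimes K$ are the $\sigma\ell$, where $\ell\subset W$ is a line stable under $H'$. Using (E) and (R), we test whether the span of the lines of each type is one of the spaces $W_\chi\otimes K$. This holds if $H'=H$.

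If it holds, every line stable under $H'$ is stable under $H$. Apply this to the top exterior power of the space of polynomials of degree at most $d(n)$ that vanish on $H^*$. We get $H\subset H^*$, so $H'$ contains the unipotent elements of $H$. These generate the common kernel of the characters of $H$. Therefore $H'=H$ if and only if no nontrivial character $\chi$ kills $H'$, that is, if and only if no $d\chi(a)$ with $\chi\neq1$ is a logarithmic derivative. Proposition \ref{PLog}(a) decides this.

In general, find by search the connected normal affine subgroup $H_0$ such that $J=H/H_0$ is an abelian variety. Test fullness in $J$ by Proposition \ref{PLog}(b). If it holds, $K(J)$ is effective by Proposition \ref{PSolvable}. Lift the generic point of $J$ to a point of $H$ over a finite extension of $K(J)$. The gauge transformation by this point gives a system in $H_0$, which is full if and only if $H'=H$.
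\end{proof}

\begin{proposition}\label{PGalois}
Over an effective field $K$ we can compute the Galois group of any automorphic system, and the Zariski closure over $K$ of a solution.
\end{proposition}

\begin{proof}
Search for a finite extension $K'$, a connected subgroup $H\subset G$ and a point $g\in G(K')$ such that $g^{-1}ag-g^{-1}\delta g$ is a full system in $H$. The test is Lemma \ref{LFull}. Such data exist: let $H$ be the identity component of the Galois group, and $g$ an algebraic point of the geometric component of the torsor that contains $\sigma$.

Given such data, $\sigma=gh$ is a solution without new constants, where $h$ is the generic point of $H$ over $K'$. Its closure over $K$ is the union $Q$ of the conjugates of $gH$. The Galois group is the stabilizer of $Q$ under right translations.
\end{proof}

\section{Flag Varieties}\label{SFlag}

In this section $F$ is the function field of a smooth projective curve $S$, with $\delta\neq0$. The group $G=G_1\times\dots\times G_k$ is semisimple and simply connected, with simple factors $G_i$. We fix a full system $\delta\sigma=a\sigma$ over $F$, and put $X=G/B$ and $K=F(X)$.

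\begin{proposition}\label{PFlag}
The field $K$ is effective.
\end{proposition}

We have a simple model, and Lemma \ref{LProjective} solves (R). The rest of the section solves (E).

\subsection{Reduction to a Degree Bound}

For a dominant weight $\lambda$, let $V_\lambda$ be the irreducible module, with highest weight vector $v_\lambda$. Put
$$\Gamma_\lambda=V_\lambda^*\otimes F=H^0(X_F,\cO(\lambda)).$$
We identify $f\in\Gamma_\lambda$ with $f(\sigma v_\lambda)\in F(\sigma)$. Then $\Gamma_\lambda$ is stable under $\delta$, and $K$ consists of the quotients of two elements of the same $\Gamma_\lambda$. For any solution $v$ of $\delta v=av$ in $V_\lambda$ we have $\delta(f(v))=(\delta f)(v)$. A \emph{vector over} $p\in X$ is a highest weight vector of $V_\lambda$ for the Borel subgroup that fixes $p$.

The invertible sheaf attached to a line is some $\cO(-\lambda)$. So the line is given by $y\in\Gamma_\lambda^n$ with $\delta y=(A-u)y$, where $u\in K$. Its type is $u+\delta s/s$, for any nonzero $s\in\Gamma_\lambda$. By Lemma \ref{LProjective}(b), $u=u_0+w$, where $w\in F$ and $u_0$ belongs to a computable finite set. We fix $u_0$ and replace $A$ by $A-u_0$. Then
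\begin{equation}\label{ELine}
\delta y=(A-w)y,\qquad 0\neq y\in\Gamma_\lambda^n,\qquad w\in F.
\end{equation}
Thus $y$ spans a line of the system $W_\lambda=(\Gamma_\lambda^n)^\flat$ over $F$. For given $\lambda$, problem (E) over $F$ provides the types $w$. \emph{It remains to bound the weights $\lambda=(\lambda_1,\dots,\lambda_k)$ for which \eqref{ELine} has a solution.}

We shall use an elementary inequality. Let $h\in\fg_{\mathbb C}$ be semisimple with real eigenvalues, and let $\varepsilon_i$ be its largest eigenvalue on $\fg_i$. Let $\lambda^+(h)$ and $\lambda^-(h)$ be its largest and smallest eigenvalues on $V_\lambda$. If $\theta_i$ is the highest root of $\fg_i$, then
\begin{equation}\label{ESpread}
\lambda^+(h)-\lambda^-(h)\ \geq\ \varepsilon_i\,\langle\lambda,\theta_i^\vee\rangle .
\end{equation}
To see this, take $h$ dominant and compare $\lambda$ with its reflection in $\theta_i$. So an upper bound for the left hand side and a positive lower bound for $\varepsilon_i$ leave finitely many $\lambda_i$.

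Any Borel subgroup of the centralizer of $h$ extends to two Borel subgroups of $G$, by adding the positive or the negative eigenspaces of $h$. Their highest weight vectors have the eigenvalues $\lambda^+(h)$ and $\lambda^-(h)$, for every $\lambda$.

\subsection{Factors with an Irregular Singularity}

Suppose that the system induced on $\fg_i$ is irregular at a point of $S$. After rescaling $\delta$ we may assume that it is $d/dx$, where $x$ is a suitable root of a local parameter. By \cite{BV}, some $g\in G(C((x)))$ transforms $a$ into
$$\sum_{r\geq2}D_rx^{-r}+Rx^{-1},$$
where the $D_r$ are semisimple, and the $D_r$ and $R$ all commute. We can compute $g$ to any order. Indeed, a transformation that gives this form modulo $x^N$ is found by search. If $N$ is large relative to the order of the pole and the eigenvalues of $\operatorname{ad}R$, the rest of $g$ follows by successive approximation.

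Some $D_r$ has a nonzero component in $\fg_i$. Let $h$ be the real or the imaginary part of $D_r$, chosen with $\varepsilon_i>0$. It commutes with all the $D_s$ and with $R$. So we can find two points $p_\pm\in X$, fixed by the $D_s$ and by $R$, such that vectors $v_\pm$ over them have the eigenvalues $\lambda^\pm(h)$. The points $gp_\pm$ are formal solutions in $X$, hence generic. They define computable differential embeddings
$$\iota_\pm\colon K\to C((x)),$$
which do not depend on $\lambda$.

We have $\delta(gv_\pm)=(a-\beta_\pm)gv_\pm$, where $\beta_\pm$ is the eigenvalue of the canonical form on $v_\pm$. If $y$ satisfies \eqref{ELine}, then $y(gv_\pm)$ is nonzero, and it spans a line of type $w+\beta_\pm$ of the system $\iota_\pm(A)$. By Lemma \ref{LPolar}, the coefficient of $x^{-r}$ in this type lies in a computable finite set. Subtraction eliminates the unknown $w$. Taking real or imaginary parts, we obtain finitely many values for $\lambda^+(h)-\lambda^-(h)$. By \eqref{ESpread}, \emph{$\lambda_i$ is effectively bounded}.

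\begin{example}
For the Airy equation, $K=C(t,\theta)$ with $\theta'=t-\theta^2$. The two embeddings send $\theta$ to $\pm t^{1/2}-1/(4t)+\cdots$. If $y$ is homogeneous of degree $m$ in $\mathrm{Ai}$ and $\mathrm{Ai}'$, the types of its two formal expansions differ by $2mt^{1/2}$ plus lower terms.
\end{example}

\subsection{Solutions without Singularities}

Remove finitely many points from $S$, so that $\delta$ is regular and nonvanishing, $a$ is regular, and $A$ has no pole along a whole fiber of $S\times X\to S$. Let $\widetilde S$ be the universal covering of the remaining Riemann surface. The solution $\sigma$ is holomorphic on $\widetilde S$, and $\sigma(\gamma t)=\sigma(t)\rho(\gamma)$, where $\rho$ is the monodromy representation.

Every leaf $t\mapsto(t,\sigma(t)p)$, with $p\in X(\mathbb C)$, is Zariski dense. So
$$A_p(t)=A(t,\sigma(t)p)$$
is a meromorphic function on $\widetilde S$. Let $\cE(p)$ be the space of solutions of $\delta f=A_pf$ that are \emph{holomorphic on all of $\widetilde S$}. Composition with $\gamma$ gives $\cE(p)\simeq\cE(\rho(\gamma)p)$.

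\begin{lemma}\label{LEntire}
A local solution $Y(t)\in(V_\lambda^*)^n$ of the system $W_\lambda$ extends holomorphically to $\widetilde S$. For every vector $v$ over a point $p$, the function $Y_v(t)=Y(t)(\sigma(t)v)$ belongs to $\cE(p)$.
\end{lemma}

\begin{proof}
The function $Y_v$ satisfies $\delta Y_v=A_pY_v$. Given $t_1\in\widetilde S$, choose a basis of $V_\lambda$ made of vectors $v$ over points $p$ such that $A_p$ is holomorphic at $t_1$. The corresponding $Y_v$ extend across $t_1$, and they determine $Y$. So $Y$ has no singular points.
\end{proof}

\subsection{Factors with Unbounded Monodromy}

Suppose that for some $\gamma$ the element $g=\rho(\gamma)$ has spectral radius greater than $1$ on $\fg_i$. Numerical integration with error bounds verifies this. It also gives a positive lower bound for $\varepsilon_i$, where $e^h$ is the hyperbolic part of $g$.

\begin{lemma}\label{LFloquet}
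We can compute $c\geq1$ with the following property. If $p\in X(\mathbb C)$, $0\neq f\in\cE(p)$ and $f(\gamma t)=\kappa f(t)$, then $c^{-1}\leq|\kappa|\leq c$.
\end{lemma}

\begin{proof}
For each $p$ there is a path from some $t_0$ to $\gamma t_0$ along which $(t,\sigma(t)p)$ avoids the poles of $A$. The same path works in a neighborhood of $p$. There, Gronwall's inequality bounds the transport matrix and its inverse, and $f(t_0)\neq0$. As $X(\mathbb C)$ is compact, a search finds a finite covering by such neighborhoods, with verified bounds.
\end{proof}

Let $y$ satisfy \eqref{ELine}. Then $Y=e^{\int w}y$ is a solution of $W_\lambda$, and $Y(\gamma t)=\kappa Y(t)$ for some unknown $\kappa$. Since $g$ centralizes $h$, there are vectors $v_\pm$, over fixed points of $g$, with
$$gv_\pm=\chi_\pm v_\pm,\qquad|\chi_\pm|=e^{\lambda^\pm(h)}.$$
We do not need to compute these points. The functions $Y_{v_\pm}$ are nonzero, because the leaves are Zariski dense, and their multipliers along $\gamma$ are $\kappa\chi_\pm$. Lemmas \ref{LEntire} and \ref{LFloquet} give
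$$\lambda^+(h)-\lambda^-(h)\leq2\log c.$$
By \eqref{ESpread}, \emph{$\lambda_i$ is effectively bounded}.

\subsection{Compact Monodromy}\label{SCompact}

We now describe a procedure that bounds $\lambda$ whenever it stops. We then show that it stops if all the monodromy orbits in $X(\mathbb C)$ are dense.

Let $N_\lambda\subset K^n$ be the $K$-span of the vectors $y/s$, with $y\in W_\lambda$ and $0\neq s\in\Gamma_\lambda$. It is computable and stable under $\delta-A$. By the Leibniz rule $W_\lambda\cdot\Gamma_\mu\subset W_{\lambda+\mu}$, so $N_\lambda\subset N_{\lambda+\mu}$. Hence one of these spaces contains all the others. The problem is to recognize it.

\begin{lemma}\label{LWeights}
If $N_\mu$ has maximal dimension and \eqref{ELine} has a solution, then $\lambda-\mu$ is a weight of a $G$-module of dimension $\dim_FW_\mu$. In particular $\lambda$ belongs to a computable finite set.
\end{lemma}

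\begin{proof}
Consider the Picard-Vessiot extension of $F$ generated by $\sigma$, $e^{\int w}$ and the solutions of the system $W_\mu$. Its Galois group maps onto $G$. By Levi's theorem this map has a section, since $G$ is simply connected. Let the maximal torus of $B$ act through this section. It fixes $K$, and it fixes $e^{\int w}$ because $G$ has no characters. So the solution $e^{\int w}y$ of $\delta Y=AY$ has weight $\lambda$.

This solution lies in the span of $N_\lambda\subset N_\mu$. It is therefore a constant linear combination of solutions $\sum c_jy_j$, where $(y_j)$ is a basis of $W_\mu$ and $(c_j)$ solves the corresponding system over $F$. The $y_j$ have weight $\mu$, and the solutions $(c_j)$ form a $G$-module of dimension $\dim_FW_\mu$.
\end{proof}

Fix $t_0$ and $p_0\in X(C)$, normalize $\sigma(t_0)=1$, and assume that $A$ is regular at $(t_0,p_0)$. For $p$ near $p_0$, evaluation at $t_0$ embeds $\cE(p)$ in $\mathbb C^n$.

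Consider a coordinate disc in $\widetilde S$, with coordinate $z$, and a path from $t_0$ to its boundary, such that the path and the boundary avoid the poles of $A$ on the leaf of $p_0$. An element $f\in\cE(p_0)$ has no monodromy around the boundary, and
$$\oint f\,z^j\,dz=0\qquad(j\geq0).$$
These are linear conditions on $f(t_0)$. Taken over countably many discs and paths, they characterize $\cE(p_0)$. Their coefficients are computable complex numbers. Moreover, any finite set of these conditions depends holomorphically on $p$ near $p_0$, and is satisfied by $\cE(p)$.

Suppose that we verify that a minor of order $n-r$ of these conditions is nonzero. Then $\dim\cE(p)\leq r$ near $p_0$. By Lemma \ref{LEntire} this implies $\dim N_\lambda\leq r$ for all $\lambda$. For $r=\dim\cE(p_0)$ such a minor exists, so it will eventually be found.

The procedure is the following. \emph{Compute these upper bounds and the spaces $N_\mu$ in parallel, stop when $\dim N_\mu$ equals an upper bound, and apply Lemma \ref{LWeights}.}

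\begin{lemma}\label{LDense}
If every monodromy orbit in $X(\mathbb C)$ is dense, the procedure stops.
\end{lemma}

\begin{proof}
The argument above applies at any $p_0\in X(\mathbb C)$, with a suitable $t_0$. It shows that $\dim\cE(p)$ is upper semicontinuous. This dimension is constant on each orbit, and all orbits are dense. So it has a constant value $r$.

Near $p_0$, the space $\cE(p)$ is contained in the kernel of a holomorphic matrix of rank $n-r$, so it equals that kernel. Thus the $\cE(p)$ form a holomorphic vector bundle $\cE$ on $X(\mathbb C)$. If $p\mapsto f_p$ is a local section, then $f_p(t)$ is holomorphic in $(t,p)$. This is clear outside the poles of $A$, and it follows across them from Cauchy's formula in $t$.

By Serre's theorems, $\cE\otimes\cO(\mu)$ is generated by its global sections for some dominant $\mu$. For each $t$, a global section gives an element of $H^0(X,\cO(\mu))^n$. Translating it by $\sigma(t)$, we get a holomorphic map $Y\colon\widetilde S\to(V_\mu^*)^n$ with $\delta Y=AY$. By Lemma \ref{LStable}, $Y$ lies in $W_\mu\otimes_F\mathcal M(\widetilde S)$, where $\mathcal M(\widetilde S)$ is the field of meromorphic functions. At a general point of $\widetilde S\times X$ the values of these $Y$ span a space of dimension $r$. Hence $\dim N_\mu=r$.
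\end{proof}

\subsection{End of the Proof of Proposition \ref{PFlag}}

Split the simple factors into two sets, and write accordingly $G=G'\times G''$, $X=X'\times X''$ and $\lambda=(\lambda',\lambda'')$. Try to bound $\lambda'$ by finding, for each factor of $G'$, an irregular singularity or a monodromy element of spectral radius greater than $1$.

If this succeeds, put $K''=F(X'')$. For each of the finitely many $\lambda'$, a solution of \eqref{ELine}, divided by a nonzero element of $\Gamma_{\lambda''}$, spans a line of the system
$$(\Gamma_{\lambda'}^n\otimes_FK'')^\flat$$
over $K''$. So it suffices to solve (E) for these systems. We attempt this by the procedure of Section \ref{SCompact}, applied to $G''$.

Run these attempts in parallel for all splittings. Any attempt that stops gives a correct answer, and we claim that one of them stops. Let $G''$ be the product of the factors on whose Lie algebra the system is regular singular with bounded monodromy.

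Consider a factor of $G'$ with regular singularities. By Schlesinger's density theorem \cite[Ch.~5]{vdPS}, its monodromy is Zariski dense in the adjoint group, hence irreducible on $\fg_i$. An irreducible linear group with bounded traces is bounded, by Burnside's theorem. So some monodromy element has spectral radius greater than $1$, and $\lambda'$ will be bounded.

For the same reason, the monodromy is Zariski dense in the adjoint group of $G''$. Its closure in the usual topology is compact and Zariski dense, so it is a maximal compact subgroup. Such a subgroup is transitive on $X''(\mathbb C)$. All orbits are therefore dense, and Lemma \ref{LDense} applies. $\square$

\section{Admissible Fields}

\begin{theorem}\label{TLinear}
Every admissible field is effective. Problems (R) and (E) are solved by a single algorithm, which takes the field as part of its input.
\end{theorem}

\begin{proof}
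After a finite extension of the base, a strongly normal extension becomes the function field of a full automorphic system in a connected group $H$. Let $B_H$ be a maximal connected solvable subgroup of $H$. The quotient $H/B_H$ is the flag variety of the quotient of $H$ by its radical, and the system lifts to a full system in the simply connected covering of that semisimple group. The field $F(H)$ is strongly normal over $F(H/B_H)$, with group $B_H$. A connected solvable group has a subnormal series with quotients $\mathbb G_a$, $\mathbb G_m$ and abelian varieties.

Hence some finite extension of an admissible field is obtained from the function field of a curve by at most one extension as in Proposition \ref{PFlag}, followed by finite extensions and extensions as in Proposition \ref{PSolvable}. We find such a chain by search. At each step, the field already constructed is effective, and Lemma \ref{LFull} verifies that the next system is full. Proposition \ref{PFinite} concludes the proof.
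\end{proof}

Together with Proposition \ref{PGalois}, this gives our main result.

\begin{theorem}\label{TGalois}
There is an algorithm that, given an admissible field $K$, an algebraic group $G$ over $C$ and an automorphic system in $G$ with coefficients in $K$, computes its Galois group and the algebraic relations over $K$ satisfied by a solution.
\end{theorem}

\begin{theorem}\label{TApplications}
Over an admissible field $K$ one can compute the rational first integrals of any algebraic Lie-Vessiot system, decide whether a linear system is solvable by quadratures, and decide whether an element of $K$ has an elementary integral.
\end{theorem}

\begin{proof}
Let $Y$ be the phase space, $\sigma$ a solution of the automorphic system and $H$ its Galois group. The constants of $K(\sigma)(Y)$ are the functions $f(\sigma^{-1}y)$ with $f\in C(Y)$. Such a function belongs to $K(Y)$ if and only if $f$ is invariant under $H$. The field $C(Y)^H$ is computed from the ideal of the generic orbit, as in \cite{HK}. Each first integral $f(\sigma^{-1}y)$ is then obtained by reducing modulo the relations of $\sigma$.

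A linear system is solvable by quadratures if and only if the identity component of its Galois group is solvable \cite[Ch.~1]{vdPS}.

By Liouville's theorem, $f\in K$ has an elementary integral if and only if
$$f=\delta v+\sum c_i\,\delta u_i/u_i,$$
with $v,u_i\in K$ and $c_i\in C$. We may assume that the $c_i$ are linearly independent over $\mathbb Q$. Take a simple model $U$ on which $f$ is regular. A pole of $v$ in $U$ would give a pole of order at least two on the right hand side. So $v$ is regular, and the residues show that the $u_i$ are units. By Lemma \ref{LArithmetic} we may take the $u_i$ from a known finite list. The equations
$$\delta v=c_0f-\sum c_i\,\delta u_i/u_i,\qquad\delta c_0=\delta c_i=0,$$
form a linear system over $K$, and (R) decides whether it has a solution with $c_0\neq0$.
\end{proof}

\begin{remark}\label{RLimits}
A system in Theorem \ref{TGalois} may have any Galois group, so two non-solvable stages are covered: the first and the last. To cover every tower of strongly normal extensions, it would suffice to prove Proposition \ref{PFlag} over an arbitrary effective field $F$. Our proof uses that $F$ is the function field of a curve, through the monodromy and Schlesinger's theorem. We do not know how to remove this hypothesis.
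\end{remark}

\begin{thebibliography}{99}

\bibitem{AMP} E. Amzallag, A. Minchenko, G. Pogudin, \emph{Degree bound for toric envelope of a linear algebraic group}, Math. Comp. 91 (2022).

\bibitem{BV} D. G. Babbitt, V. S. Varadarajan, \emph{Formal reduction theory of meromorphic differential equations: a group theoretic view}, Pacific J. Math. 109 (1983).

\bibitem{BM} D. Bl\'azquez-Sanz, J. J. Morales-Ruiz, \emph{Local and global aspects of Lie's superposition theorem}, J. Lie Theory 20 (2010).

\bibitem{Bronstein} M. Bronstein, \emph{On solutions of linear ordinary differential equations in their coefficient field}, J. Symbolic Comput. 13 (1992).

\bibitem{CS} E. Compoint, M. F. Singer, \emph{Computing Galois groups of completely reducible differential equations}, J. Symbolic Comput. 28 (1999).

\bibitem{Feng} R. Feng, \emph{Hrushovski's algorithm for computing the Galois group of a linear differential equation}, Adv. in Appl. Math. 65 (2015).

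\bibitem{vdH} J. van der Hoeven, \emph{Around the numeric-symbolic computation of differential Galois groups}, J. Symbolic Comput. 42 (2007).

\bibitem{Hrushovski} E. Hrushovski, \emph{Computing the Galois group of a linear differential equation}, Banach Center Publ. 58 (2002).

\bibitem{HK} E. Hubert, I. Kogan, \emph{Rational invariants of a group action. Construction and rewriting}, J. Symbolic Comput. 42 (2007).

\bibitem{JPS} A. Jim\'enez-Pastor, V. Pillwein, M. F. Singer, \emph{Some structural results on $D^n$-finite functions}, Adv. in Appl. Math. 117 (2020).

\bibitem{Kolchin} E. R. Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, 1973.

\bibitem{Kovacic} J. Kovacic, \emph{An algorithm for solving second order linear homogeneous differential equations}, J. Symbolic Comput. 2 (1986).

\bibitem{Lombardo} D. Lombardo, \emph{Computing the geometric endomorphism ring of a genus-2 Jacobian}, Math. Comp. 88 (2019).

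\bibitem{Masser} D. W. Masser, \emph{Linear relations on algebraic groups}, in New Advances in Transcendence Theory, Cambridge Univ. Press, 1988.

\bibitem{vdPS} M. van der Put, M. F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem{Risch} R. H. Risch, \emph{The problem of integration in finite terms}, Trans. Amer. Math. Soc. 139 (1969).

\bibitem{Singer} M. F. Singer, \emph{Liouvillian solutions of linear differential equations with Liouvillian coefficients}, J. Symbolic Comput. 11 (1991).

\bibitem{Umemura} H. Umemura, \emph{Birational automorphism groups and differential equations}, Nagoya Math. J. 119 (1990).

\end{thebibliography}

\end{document}
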